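\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dint}{\mathrm d}
\newcommand{\dKS}{\dint_{\mathsf{KS}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\begin{document}

\title[Random projections of $\ell_p^n$-balls]{A short proof of the Berry-Esseen bound for random projections of $\ell_p^n$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnston and Prochno proved a Berry-Esseen bound for the Euclidean norm of the projection of a random point of an $\ell_p^n$-ball onto a random $k_n$-dimensional subspace. We give a short proof of their theorem. It rests on three exact affine identities whose coefficients are independent of the variable they act on. One elementary lemma then reduces the problem to the classical Berry-Esseen theorem, and the errors are estimated by variances. The argument also improves the term $\log(k_n)/\sqrt{k_n}$ in the bound to $1/\sqrt{k_n}$. It applies with small changes to subspaces of random dimension and to $\ell_q$-norms.
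\end{abstract}

\maketitle

\section{Introduction and results}

Many quantities attached to a convex body have Gaussian fluctuations when the dimension is large. The coordinates of a random point on a Euclidean sphere are the classical example \cite{DF}, and Klartag \cite{Klartag} showed that most low-dimensional marginals of any isotropic convex body behave in the same way. For $\ell_p^n$-balls more precise statements are available. Kabluchko, Prochno, and Th\"ale \cite{KPT} found a central limit theorem for the $\ell_q$-norm of a random point. Alonso-Guti\'errez, Prochno, and Th\"ale \cite{APT2019} found one for the length of its projection onto a random $k_n$-dimensional subspace, with a rate of convergence that is effective when $k_n/n^{2/3}\to\infty$. They conjectured that $k_n\to\infty$ is enough, and this is the main theorem of Johnston and Prochno \cite{JP}.

The proof in \cite{JP} linearizes a function of five random variables. The remainder depends on the linear term, so it is cut off at a carefully chosen level. This requires a perturbation lemma, a lemma on second order remainders, and a moderate deviation estimate for each of four sums, and it costs a logarithmic factor. A separate computation compares Gaussians of different variances.

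We replace all of this by one lemma. The length of the projection is a product of three independent factors, which come from the direction of the point, from the subspace, and from the radius of the point. The first factor is a ratio \emph{independent of its own denominator}. Clearing the denominator turns it into a sum of independent variables, and by independence this operation can be undone at small cost. The Gaussian fluctuation of the first factor is then just large enough to absorb the denominator of the second. The third factor is an independent perturbation. No cut-off level has to be tuned and no deviation estimate is needed.

The ingredients have precedents. The probabilistic representation is the one used in \cite{APT2019,JP}, and comes from \cite{SZ,BGMN,APT2018}. Linearizing a ratio by clearing its denominator goes back at least to Geary \cite{Geary}. Part (b) of Lemma \ref{lem:compare} is a variant of the classical smoothing inequalities and is proved by the usual argument for them, see \cite[Section 11]{BR}. Berry-Esseen bounds without logarithmic loss are known for functions of uniform spacings \cite{DK}, a theory applied to the simplex in \cite{BKPST}, and, through Stein's method, for general nonlinear statistics \cite{CS,PM}. The improved rate is thus to be expected. Our contribution is the short route to it, which uses none of these results.

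\subsection{The distributions on the $\ell_p^n$-balls}
Fix $1\le p<\infty$. Let $\mathbb U_{n,p}$ be the uniform distribution on the unit ball of $\ell_p^n$, and let the cone measure $\mathbb C_{n,p}$ be its image under $x\mapsto x/\|x\|_p$. For a probability measure $\W$ on $[0,\infty)$ put
\[
\P_{n,p,\W}:=\W(\{0\})\,\mathbb C_{n,p}+h(\|\cdot\|_p)\,\mathbb U_{n,p},\qquad
h(r):=\frac{\int_0^\infty s^{n/p}e^{-sr^p/(1-r^p)}\,\W(\dint s)}{\Gamma(1+n/p)\,(1-r^p)^{1+n/p}}.
\]
This family includes $\mathbb C_{n,p}$ and $\mathbb U_{n,p}$. Throughout, $X_n$ has law $\P_{n,p,\W}$ and $W$ has law $\W$.

Let $Z_1$ be $p$-Gaussian, meaning that its density is proportional to $e^{-|x|^p/p}$, and define
\[
M_p(q):=\E|Z_1|^q,\qquad \sigma^2(p,q):=\Var\left[\frac{|Z_1|^q}{qM_p(q)}-\frac{|Z_1|^p}{p}\right].
\]
For $q\ne p$ the variable in brackets is not constant, so $\sigma^2(p,q)>0$. We measure the distance between real random variables by $\dKS(S,T):=\sup_{t\in\R}|\P[S\le t]-\P[T\le t]|$.

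\subsection{Projections onto subspaces of fixed dimension}
Let $1\le k_n\le n$ and $\lambda_n:=k_n/n$. Let $E_n$ be a Haar distributed $k_n$-dimensional subspace of $\R^n$, independent of $X_n$, and let $P_{E_n}$ be the orthogonal projection onto it. Put
\begin{equation}\label{eq:Y}
Y_n:=\frac{n^{1/p}}{\sqrt{M_p(2)}}\,\|P_{E_n}X_n\|_2-\sqrt{\lambda_nn},\qquad
v(\lambda):=\lambda\sigma^2(p,2)+\tfrac12(1-\lambda).
\end{equation}

\begin{thmalpha}\label{thm:A}
Let $1\le p<\infty$, $p\neq2$, and $\lambda\in[0,1]$, and let $G$ be a centered Gaussian with variance $v(\lambda)$. Then
\begin{equation}\label{eq:main}
\dKS(Y_n,G)\le C_p\left(\frac1{\sqrt{k_n}}+|\lambda_n-\lambda|+\E\min\Big\{1,\frac{\sqrt{k_n}\,W}{n}\Big\}\right),
\end{equation}
where $C_p$ depends only on $p$. In particular, with a larger $C_p$, for $k_n\ge2$ we have
\begin{equation}\label{eq:JP}
\dKS(Y_n,G)\le C_p\max\left\{\frac{\log k_n}{\sqrt{k_n}},\ |\lambda_n-\lambda|,\ \P\Big[W>\frac{n\log k_n}{k_n}\Big]\right\}.
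\end{equation}
\end{thmalpha}

The bound \eqref{eq:JP} is \cite[Theorem A]{JP}, with the constant $c_p$ of that theorem equal to $1$. There $k_n\to\infty$, and the finitely many $n$ with $k_n=1$ have to be disregarded: for $k_n=1$, $W=0$, and $\lambda=0$, the right side of \eqref{eq:JP} is $C_p/n$ although $Y_n\ge-1$.

\subsection{Projections onto subspaces of random dimension}
The same proof covers the second model of \cite{JP}. Here $\lambda_n\in(0,1]$, the dimension of $E_n$ is binomial with parameters $n$ and $\lambda_n$, and $E_n$ is Haar distributed given its dimension.

\begin{thmalpha}\label{thm:B}
In this model, with $Y_n$ as in \eqref{eq:Y}, the bound \eqref{eq:main} holds with $k_n:=\lambda_nn$ and with $G$ of variance $\lambda\sigma^2(p,2)+\frac34(1-\lambda)$.
\end{thmalpha}

Splitting the expectation at $W=\log(n)/\lambda_n$ gives the bound of \cite[Theorem B]{JP} for $n\ge2$.

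\subsection{The $q$-norm of a random point}

\begin{thmalpha}\label{thm:C}
Let $1\le p\ne q<\infty$, let $Y_n:=\sqrt n\,\big(n^{1/p-1/q}M_p(q)^{-1/q}\|X_n\|_q-1\big)$, and let $G$ be a centered Gaussian with variance $\sigma^2(p,q)$. Then
\[
\dKS(Y_n,G)\le C_{p,q}\left(\frac1{\sqrt n}+\E\min\Big\{1,\frac W{\sqrt n}\Big\}\right).
\]
\end{thmalpha}

This is a corrected form of Theorem C in the arXiv version of \cite{JP}. There the exponent of $n$ has the opposite sign, and $W$ enters through $\P[W>c_{p,q}\sqrt{n\log n}\,]$. That threshold is too high for a bound uniform in $\W$, since the constant $W=\sqrt n\,(\log n)^{1/4}$ makes $Y_n\to-\infty$ in probability.

\subsection{Overview}
Section \ref{sec:prelim} contains the representation of $X_n$, the classical Berry-Esseen theorem, and the comparison lemma. Theorem \ref{thm:A} is proved in Section \ref{sec:A}. Sections \ref{sec:B} and \ref{sec:C} give the changes needed for the other two theorems.

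\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation}
We write $N$ for a standard Gaussian variable, $\Phi$ for its distribution function, $\varphi$ for its density, and $\Delta(T):=\dKS(T,N)$. Constants $C_p$ and $C_{p,q}$ depend only on their subscripts and may change from line to line.

\subsection{The probabilistic representation}
Let $Z=(Z_1,\dots,Z_n)$ have independent $p$-Gaussian coordinates and be independent of $W$. The density of $Z$ is a function of the $p$-norm. Integration in polar coordinates therefore shows that $Z/\|Z\|_p$ has law $\mathbb C_{n,p}$ and is independent of $\gamma:=\|Z\|_p^p/p$, which is gamma distributed with shape $n/p$ \cite{SZ}. In particular $\E|Z_1|^p=1$ and $\Var|Z_1|^p=p$. Moreover \cite[Theorem 3]{BGMN},
\begin{equation}\label{eq:rep}
X_n\stackrel{\dint}{=}R\,\frac{Z}{\|Z\|_p},\qquad R:=\Big(1+\frac W\gamma\Big)^{-1/p}.
\end{equation}
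Indeed, $R=1$ when $W=0$, and given $W=s>0$ we have $\gamma=sR^p/(1-R^p)$. This substitution shows that $R$ has density $nr^{n-1}h(r)$ on $(0,1)$, as required. (In \cite{JP} the representation is written with $W$ in place of our $pW$. Such a rescaling affects only the constants in our theorems.)

\subsection{The Berry-Esseen theorem}
We use the following classical result, see \cite[Chapter V]{Petrov}.

\begin{thm}[Berry-Esseen]\label{thm:BE}
There is an absolute constant $K$ such that, for independent centered random variables $\xi_1,\dots,\xi_m$ with $s^2:=\sum_j\E\xi_j^2\in(0,\infty)$,
\[
\Delta\Big(\frac1s\sum_j\xi_j\Big)\le\frac K{s^3}\sum_j\E|\xi_j|^3.
\]
\end{thm}

\subsection{A comparison lemma}
By the mean value theorem,
\begin{equation}\label{eq:mvt}
|\Phi(at)-\Phi(t)|\le|a-1|\,|t|\,\varphi(t/2)\qquad(a\ge\tfrac12,\ t\in\R).
\end{equation}
The right side is at most $|a-1|$. For $0\le a<\frac12$ the left side is at most $\frac12\le|a-1|$. As $\Phi$ is $1$-Lipschitz, it follows that
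\begin{equation}\label{eq:affine}
|\Phi(at+b)-\Phi(t)|\le\min\{1,|a-1|+|b|\}\qquad(a\ge0,\ b,t\in\R).
\end{equation}

\begin{lemma}\label{lem:compare}
Suppose that $|\Phi(S)-\Phi(T)|\le\eta$, where $\eta$ is integrable and independent of $T$. Then
\[
\textup{(a)}\quad\Delta(S)\le\Delta(T)+\E\eta,\qquad\qquad
\textup{(b)}\quad\Delta(T)\le2\Delta(S)+10\,\E\eta.
\]
If $S=aT+b$, where $a\ge0$ and $(a,b)$ is independent of $T$, one may take $\eta=\min\{1,|a-1|+|b|\}$.
\end{lemma}

\begin{proof}
Let $F$, $H$, and $\iota$ be the distribution functions of $\Phi(T)$, of $\Phi(S)$, and of the uniform law on $[0,1]$. Then $\Delta(T)=\sup|F-\iota|$ and $\Delta(S)=\sup|H-\iota|$. By independence,
\[
\E F(u-\eta)\le H(u)\le\E F(u+\eta)\qquad(u\in\R),
\]
and (a) follows because $\iota$ is $1$-Lipschitz. For (b), put $\epsilon:=4\E\eta$. By Markov's inequality, $\theta:=\P[\eta\le\epsilon]\ge\frac34$. Using the monotonicity of $F$ on the event $\{\eta\le\epsilon\}$, and $|F-\iota|\le\Delta(T)$ on its complement, we get
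\begin{align*}
\iota(u)+\epsilon+\Delta(S)&\ge H(u+\epsilon)\ge\E F(u+\epsilon-\eta)\ge\theta F(u)+(1-\theta)\big(\iota(u)-\Delta(T)\big)-\E\eta,\\
\iota(u)-\epsilon-\Delta(S)&\le H(u-\epsilon)\le\E F(u-\epsilon+\eta)\le\theta F(u)+(1-\theta)\big(\iota(u)+\Delta(T)\big)+\E\eta.
\end{align*}
Hence $\theta|F(u)-\iota(u)|\le\Delta(S)+5\E\eta+(1-\theta)\Delta(T)$. Taking the supremum over $u$ and using $2\theta-1\ge\frac12$ gives (b). The last assertion is \eqref{eq:affine}.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{The set up}
Write $k:=k_n$, $\sigma:=\sigma(p,2)$, $s_n:=\sqrt{v(\lambda_n)}$, and $s:=\sqrt{v(\lambda)}$. Both $s_n^2$ and $s^2$ lie between the positive numbers $\sigma^2$ and $\frac12$. Let $g$ be a standard Gaussian vector in $\R^n$, independent of $(Z,W)$. We form four averages, each of mean one,
\[
A:=\frac1{nM_p(2)}\sum_{i=1}^nZ_i^2,\qquad B:=\frac1n\sum_{i=1}^n|Z_i|^p,\qquad
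A':=\frac1k\sum_{i=1}^kg_i^2,\qquad B':=\frac1n\sum_{i=1}^ng_i^2,
\]
and two ratios, $U:=A/B^{2/p}$ and $V:=A'/B'$. Note that
\begin{equation}\label{eq:var}
\Var B=\frac pn,\qquad\Var B'=\frac2n,\qquad\Var(A'-B')=\frac2k-\frac2n.
\end{equation}
Since $U$ is a function of $Z/\|Z\|_p$ and $V$ is a function of $g/\|g\|_2$,
\[
U,\ V,\ B,\ B',\ W\quad\text{are independent.}
\]
The radius $R$ in \eqref{eq:rep} is a function of $(B,W)$, because $\gamma=nB/p$.

Fix $x\ne0$. By rotation invariance, $\|P_{E_n}x\|_2^2/\|x\|_2^2$ is distributed like the sum of the squares of the first $k$ coordinates of $g/\|g\|_2$, which equals $kV/n$. Together with \eqref{eq:rep} this gives
\[
Y_n\stackrel{\dint}{=}Y:=\sqrt k\,\big(R\sqrt{UV}-1\big).
\]
We bring in the factors $U$, $V$, and $R$ one at a time.

\subsection{A bound for the direction}\label{sec:U}
Put
\[
T:=\frac{\sqrt n}{2\sigma}(U-1),\qquad L:=\frac{\sqrt n}{\sigma}\Big(\frac{A-1}2-\frac{B-1}p\Big).
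\]
The variable $L$ is a standardized sum of $n$ i.i.d.\ variables, so $\Delta(L)\le C_p/\sqrt n$ by Theorem \ref{thm:BE}. Substituting $A=UB^{2/p}$ gives the first identity,
\begin{equation}\label{eq:id1}
L=B^{2/p}\,T+b,\qquad b:=\frac{\sqrt n}{2\sigma}\Big(B^{2/p}-1-\frac2p(B-1)\Big).
\end{equation}
Its coefficients are functions of $B$, hence independent of $T$. They satisfy
\[
\eta:=\min\big\{1,|B^{2/p}-1|+|b|\big\}\le C_p\big(|B-1|+\sqrt n\,(B-1)^2\big),
\]
by Taylor's formula if $|B-1|\le\frac12$, and because $\eta\le1$ otherwise. Thus $\E\eta\le C_p/\sqrt n$ by \eqref{eq:var}, and Lemma \ref{lem:compare}(b) yields
\begin{equation}\label{eq:T}
\Delta(T)\le C_p/\sqrt n.
\end{equation}

\subsection{A bound for the projection}\label{sec:V}
Put $Q:=\frac{\sqrt k}2(UV-1)$ and $\tau:=\sigma\sqrt{k/n}$. Since $A'-B'=(V-1)B'$, we have the second identity,
\begin{equation}\label{eq:id2}
Q=\frac{\sqrt k}2(A'-B')+\tau\,(VT+b'),\qquad b':=\frac{\sqrt n}{2\sigma}(V-1)(1-B').
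\end{equation}
We compare $Q$ with $S:=\frac{\sqrt k}2(A'-B')+\tau N$, where $N$ is independent of $g$. Given $g$, the variables $Q$ and $S$ are the images of $VT+b'$ and $N$ under the same increasing map, and $V$ and $b'$ are constants. Applying Lemma \ref{lem:compare}(a) conditionally on $g$ and then averaging, we obtain
\[
\dKS(Q,S)\le\Delta(T)+\E|V-1|+\E|b'|.
\]
By \eqref{eq:var} and the independence of $V$ and $B'$,
\[
\E|V-1|=\E|A'-B'|\le\sqrt{2/k},\qquad
\E|b'|=\frac{\sqrt n}{2\sigma}\,\E|V-1|\,\E|B'-1|\le\frac1{\sigma\sqrt k}.
\]
With \eqref{eq:T}, this shows that $\dKS(Q,S)\le C_p/\sqrt k$.

Now $S$ is a sum of independent centered variables. Indeed, with further independent standard Gaussians $N_1,\dots,N_n$,
\[
S\stackrel{\dint}{=}\sum_{i=1}^nw_i(g_i^2-1)+\sum_{i=1}^n\frac{\tau}{\sqrt n}N_i,\qquad
w_i:=\frac{\sqrt k}2\Big(\frac{\mathbf 1_{\{i\le k\}}}k-\frac1n\Big).
\]
Here $\sum_iw_i^2=\frac14(1-\lambda_n)$ and $|w_i|\le1/\sqrt k$. So $S$ has variance $\frac12(1-\lambda_n)+\tau^2=s_n^2$, and the third absolute moments of its summands add up to at most $C_p/\sqrt k$. Theorem \ref{thm:BE} gives $\Delta(S/s_n)\le C_p/\sqrt k$, and therefore
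\begin{equation}\label{eq:Q}
\Delta(Q/s_n)\le C_p/\sqrt k.
\end{equation}

\subsection{A bound for the radius}\label{sec:R}
Put $Q':=\frac{\sqrt k}2(R^2UV-1)$. The third identity is
\begin{equation}\label{eq:id3}
\frac{Q'}s=\frac{R^2s_n}s\cdot\frac Q{s_n}-\frac{\sqrt k}{2s}(1-R^2),
\end{equation}
and its coefficients are independent of $Q$. Bernoulli's inequality gives $0\le1-R^2\le2W/(nB)$. Also $|R^2s_n/s-1|\le C_p|\lambda_n-\lambda|+(1-R^2)$. So Lemma \ref{lem:compare}(a) applies to \eqref{eq:id3} with
\[
\eta\le C_p\left(|\lambda_n-\lambda|+\min\Big\{1,\frac{\sqrt k\,W}{nB}\Big\}\right).
\]
For $x\ge0$ we have $\min\{1,x/B\}\le2\min\{1,x\}+2|B-1|$, as one sees by separating the cases $B\ge\frac12$ and $B<\frac12$. Hence, by \eqref{eq:var} and \eqref{eq:Q},
\begin{equation}\label{eq:Qprime}
\Delta(Q'/s)\le C_p\left(\frac1{\sqrt k}+|\lambda_n-\lambda|+\E\min\Big\{1,\frac{\sqrt k\,W}n\Big\}\right).
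\end{equation}

\subsection{Completing the proof}
It remains to take a square root. We have $Q'=aY$ with $a:=1+Y/(2\sqrt k)$, and $a\ge\frac12$ because $Y\ge-\sqrt k$. By \eqref{eq:mvt} with $t=Y/s$,
\[
|\Phi(Q'/s)-\Phi(Y/s)|\le\frac s{2\sqrt k}\,\sup_{t\in\R}t^2\varphi(t/2)\le\frac{C_p}{\sqrt k}.
\]
Lemma \ref{lem:compare}(a), with a constant $\eta$, now gives $\dKS(Y_n,G)=\Delta(Y/s)\le\Delta(Q'/s)+C_p/\sqrt k$. Together with \eqref{eq:Qprime}, this proves \eqref{eq:main}. Finally,
\[
\E\min\Big\{1,\frac{\sqrt k\,W}n\Big\}\le\frac{\log k}{\sqrt k}+\P\Big[W>\frac{n\log k}k\Big],
\]
so \eqref{eq:main} implies \eqref{eq:JP} when $k\ge2$. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

Put $k:=\lambda_nn$. We may assume $k\ge1$, since otherwise the bound is trivial. Let $I_1,\dots,I_n$ be Bernoulli variables with mean $\lambda_n$, independent of each other and of everything else. In Section \ref{sec:A}, redefine $A':=\frac1k\sum_{i=1}^nI_ig_i^2$ and replace $\frac12(1-\lambda)$ by $\frac34(1-\lambda)$ in $v$. The representation of $Y_n$ and the independence of $U,V,B,B',W$ remain valid.

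Only Section \ref{sec:V} changes. There we condition on the $I_i$ as well as on $g$, and write
\[
\frac{\sqrt k}2(A'-B')=\sum_{i=1}^nw_ig_i^2,\qquad w_i:=\frac{\sqrt k}2\Big(\frac{I_i}k-\frac1n\Big).
\]
The summands are independent and centered, with $\sum_i\E w_i^2=\frac14(1-\lambda_n)$ and $|w_i|\le1/\sqrt k$. As $\E g_i^4=3$, the sum has variance $\frac34(1-\lambda_n)$, so that $\Var(A'-B')\le3/k$ and $\Var S=s_n^2$. The third absolute moments again add up to at most $C_p/\sqrt k$. Thus \eqref{eq:Q} holds, and the rest of the proof is unchanged. \qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

Put $\sigma:=\sigma(p,q)$, $A:=\|Z\|_q^q/(nM_p(q))$, $U:=A/B^{q/p}$, and $T:=\frac{\sqrt n}{q\sigma}(U-1)$. By \eqref{eq:rep} we may assume that $(1+Y_n/\sqrt n)^q=R^qU$. The argument of Section \ref{sec:U}, with the exponent $2$ replaced by $q$, gives $\Delta(T)\le C_{p,q}/\sqrt n$. Next,
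\[
T':=\frac{\sqrt n}{q\sigma}(R^qU-1)=R^q\,T-\frac{\sqrt n}{q\sigma}(1-R^q),\qquad0\le1-R^q\le\frac{qW}{nB}.
\]
As in Section \ref{sec:R}, it follows that $\Delta(T')\le C_{p,q}\big(1/\sqrt n+\E\min\{1,W/\sqrt n\}\big)$.

Finally, put $t:=Y_n/\sigma$ and $y:=Y_n/\sqrt n\ge-1$. Then $T'=at$, where $a:=\int_0^1(1+uy)^{q-1}\,\dint u$ satisfies $a\ge1/q$ and $|a-1|\le C_{p,q}|y|(1+|y|)^q$. By the mean value theorem,
\[
|\Phi(at)-\Phi(t)|\le|a-1|\,|t|\,\varphi(t/q)\le C_{p,q}/\sqrt n,
\]
and Lemma \ref{lem:compare}(a) finishes the proof. \qed

\end{document}
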